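# An elementary proof of the Liu–Maxim–Wang theorem on twisted Betti numbers, with a sharp bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Maxim and Wang proved that a nontrivial local system $L$ of rank $r$ on the complement $U$ of an essential hyperplane arrangement in $\mathbb C^n$ satisfies $b_i(U;L)<r\,b_i(U)$ for $0\le i\le n$. Their proof uses perverse sheaves, nearby cycles, the Lefschetz hyperplane theorem and the minimality of $U$. We give a short proof by convexity, excision and Mayer–Vietoris that uses none of these. It also shows that the gap is at least $\binom ni\operatorname{rank}(T-1)$, where $T$ is the monodromy around any one hyperplane. This bound is sharp.

## 1. Introduction

Let $\mathcal A$ be a finite set of affine hyperplanes in $\mathbb C^n$, with complement $U$. A *flat* is a nonempty intersection of members of $\mathcal A$, and $\mathbb C^n$ itself counts as a flat. The arrangement is *essential* if some flat is a point. Let $L$ be a local system of rank $r$ on $U$ over an arbitrary field, and put $b_i(U;L)=\dim H^i(U;L)$.

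### Known results

The inequality
$$b_i(U;L)\le r\,b_i(U) \tag{1}$$
was proved by Cohen [C] for complex local systems of rank one. In general it follows from the theorem of Dimca–Papadima [DP] and Randell [R] that $U$ has a minimal CW model.

Liu and Yoshinaga [LY] proved that (1) is strict for nontrivial rank one systems on essential complexified real arrangements. In that setting they obtained a gap of at least $2$ for $0<i<n$. They asked whether strictness holds in general, and Liu, Maxim and Wang showed that it does.

**Theorem A** ([LMW, Theorem 1.1]). *If $\mathcal A$ is essential and $L$ is nontrivial, then $b_i(U;L)<r\,b_i(U)$ for all $0\le i\le n$.*

The proof in [LMW] is the only one I know of. Its key step is a surjectivity statement obtained from Artin vanishing for perverse nearby cycles. This requires an appendix on singularities at infinity, using Whitney stratifications, Bertini's theorem and base change. The proof also uses minimality, the Lefschetz hyperplane theorem, and a Leray spectral sequence with a case distinction on the total monodromy.

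### What is new

We give an elementary proof of a stronger statement. A *meridian* of $H\in\mathcal A$ is the boundary of a small complex disc that meets $H$ transversally at a point lying on no other hyperplane. It is unique up to free homotopy in $U$, so the monodromy $T_H$ of $L$ along it is defined up to conjugacy.

**Theorem B.** *If $\mathcal A$ is essential, then for every local system $L$ of rank $r$, every $H\in\mathcal A$ and every $i$,*
$$b_i(U;L)\le r\,b_i(U)-\binom ni\operatorname{rank}(T_H-1).$$

Theorem A follows at once. Every loop in $U$ bounds a disc in $\mathbb C^n$ transverse to all flats, so the meridians normally generate $\pi_1(U)$. Hence a nontrivial $L$ has $T_H\ne1$ for some $H$.

The proof of Theorem B treats all degrees together. The only theorem about arrangements that it quotes is the classical formula (3) for the *untwisted* Betti numbers. Even inequality (1) is not assumed.

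The idea is to prove a relative form of (1), for the pair $(U,U\cap C)$ with $C$ a ball or a half-space. The relative form admits a direct induction on dimension. It shows that the gap in (1) for $U$ is at least the gap near any point. Near a point of a hyperplane, the complement is homotopy equivalent to a circle times a complement of lower dimension.

### Credit

The scheme of localizing at a point and then lowering the dimension appears in [LY, §4] and [LMW]. Sweeping an arrangement by balls with a generic centre is the method of Goresky and MacPherson [GM, Part III], although we need none of their theorems. Lemma 1 is a standard kind of vector field argument. The local estimate (6) is essentially known from the Lefschetz theory of arrangements; see [C], [DP], [A] and [LMW, Proposition 2.3]. Here it is proved directly, with one Mayer–Vietoris sequence.

## 2. Notation

We use singular cohomology with local coefficients and write
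$$P(A,A';L)=\sum_i \dim H^i(A,A';L)\,t^i,\qquad P(A;L)=P(A,\emptyset;L).$$
The ordinary Poincaré polynomial is $P(A)$. Inequalities between polynomials are coefficientwise. For $A''\subset A'\subset A$, the exact sequence of the triple gives
$$P(A,A'';L)\le P(A,A';L)+P(A',A'';L). \tag{2}$$

**Weights.** The *weight* of a flat $X$ is
$$w(X)=\mu(X)(-t)^{\operatorname{codim}X},\qquad\text{where}\quad \mu(X)=\sum_{S\subset\mathcal A,\ \bigcap S=X}(-1)^{|S|}.$$
Here $\mu$ is the usual Möbius function. The weight depends only on the hyperplanes containing $X$. The Orlik–Solomon formula ([OS]; [OT, Theorem 5.93]) states that
$$P(U)=\sum_X w(X). \tag{3}$$

For $X\subset H\in\mathcal A$ we have Weisner's identity
$$w(X)=t\sum_{Y\not\subset H,\ Y\cap H=X}w(Y), \tag{4}$$
where $Y$ runs over flats. To see this, consider the sets $S\subset\mathcal A$ with $H\cap\bigcap S=X$. Adding or removing $H$ pairs them off with opposite signs. So $\sum_{Y\cap H=X}\mu(Y)=0$, which is (4).

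**Slices.** Suppose that all hyperplanes pass through $0$, and let $z$ be a linear form with $\ker z\in\mathcal A$. For $c\neq0$, the other hyperplanes cut out an arrangement in $\{z=c\}\cong\mathbb C^{n-1}$. Its flats are the sets $Y\cap\{z=c\}$, for flats $Y\not\subset\ker z$. Since $Y$ is the linear span of $Y\cap\{z=c\}$, this correspondence is bijective and preserves weights.

## 3. Convex sets

**Lemma 1.** *If $C\subset D$ are open convex subsets of $\mathbb C^n$ that meet the same flats, then $U\cap C\hookrightarrow U\cap D$ is a homotopy equivalence.*

*Proof.* We may assume $D\neq\emptyset$. For each flat $X$ meeting $D$, choose $p_X\in X\cap C$, and let $O_X$ be $D$ minus the hyperplanes not containing $X$. The $O_X$ cover $D$, since $y\in O_X$ when $X$ is the smallest flat through $y$.

Take a smooth partition of unity $(\lambda_X)$ subordinate to this cover, and put
$$q(y)=\sum_X\lambda_X(y)\,p_X .$$
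The map $q$ takes values in the convex hull $Q$ of the $p_X$, which is a compact subset of $C$. If $y\in H\in\mathcal A$ and $\lambda_X(y)\ne0$, then $p_X\in X\subset H$. So the vector field $q(y)-y$ is tangent to every hyperplane, and its flow preserves $U$.

An integral curve satisfies, for $s\ge0$,
$$y(s)=e^{-s}y(0)+\int_0^s e^{u-s}q(y(u))\,du\ \in\ e^{-s}y(0)+(1-e^{-s})Q .$$
Hence the flow exists in $D$ for all $s\ge0$, maps $C$ into itself, and carries any compact subset of $D$ into $C$ in finite time. So every map of a disc and its boundary into $(U\cap D,U\cap C)$ deforms, as a map of pairs, into $U\cap C$. Whitehead's theorem finishes the proof. ∎

In particular, let $V$ be the complement of the hyperplanes through a point $x$. Let $N$ be an open convex neighbourhood of $x$ that meets no other hyperplane. Then $U\cap N=V\cap N\hookrightarrow V$ is a homotopy equivalence. So $L|_{U\cap N}$ extends to a local system on $V$, which we call $L_x$.

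## 4. The relative inequality

By a *half-space* we mean a set $\{\phi>0\}$ with $\phi\colon\mathbb C^n\to\mathbb R$ real affine. We allow $\phi$ to be constant, so $\emptyset$ and $\mathbb C^n$ are half-spaces.

**Proposition 2.** *Let $\mathcal A$ be any arrangement in $\mathbb C^n$, let $L$ have rank $r$, and let $C$ be an open ball or a half-space. Then*
$$P(U,U\cap C;L)\le r\sum_{X\cap C=\emptyset}w(X).$$

*Proof.* We use induction on $n$. The case $n=0$ is trivial.

**Step 1: grow a ball.** If $C\ne\emptyset$, every finite subset of $C$ lies in an open ball whose closure is in $C$. So some open ball inside $C$ meets the same flats as $C$, and this remains true when its centre $p$ is moved slightly. If $C=\emptyset$, use a ball of radius $0$. By Lemma 1 we may replace $C$ by this ball.

Choose $p$ so that the distances $d_X=\operatorname{dist}(p,X)$ to the flats are pairwise distinct. This holds for generic $p$, because the real polynomials $\operatorname{dist}(\,\cdot\,,X)^2$ are pairwise distinct.

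Now let the radius grow to $\infty$. By Lemma 1, the part of $U$ inside the ball changes only by homotopy equivalences, except when the radius passes one of the values $d_X$ with $X\cap C=\emptyset$. Fix such an $X$. Let $B$ be the open ball of radius $d_X$ about $p$, and let $B'$ be a slightly larger concentric ball. By (2), it suffices to prove
$$P(U\cap B',U\cap B;L)\le r\,w(X). \tag{5}$$

**Step 2: localize at the point of contact.** Put the origin at the point of $X$ nearest to $p$, and set $\phi(y)=2\operatorname{Re}\langle y,p\rangle$. Then $\phi|_X=0$, and
$$B=\{|y|^2<\phi(y)\},\qquad B'=\{|y|^2<\phi(y)+\varepsilon\},$$
where $\varepsilon>0$ is as small as we like. For any set $A$, write $A^+=A\cap\{\phi>0\}$. Since the distances are distinct, we have two facts.

* **(a)** The hyperplanes through $0$ are those containing $X$. Indeed, $0\in H$ implies $d_{X\cap H}=d_X$.
* **(b)** The form $\phi$ is nonzero on every flat $Y\supsetneq X$. Indeed, $d_Y<d_X$, so $Y$ meets $B$.

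The only flat that meets $B'$ and misses $B$ is $X$, and $X$ misses $(B')^+$. So by Lemma 1 we may replace $B$ by $(B')^+$ in (5).

The ball $B'$ is the union of the open sets $(B')^+$ and $N=B'\cap\{\phi<\varepsilon\}$. The cap $N$ is a convex neighbourhood of $0$ contained in $\{|y|^2<2\varepsilon\}$. For small $\varepsilon$ it meets only the hyperplanes through $0$. Let $V$ be the complement of these hyperplanes. Then
$$H^*\big(U\cap B',U\cap (B')^+;L\big)\cong H^*\big(U\cap N,U\cap N^+;L\big)\cong H^*(V,V^+;L_0).$$
The first isomorphism is excision. The second is Lemma 1 for the hyperplanes through $0$, applied to $N\subset\mathbb C^n$ and to $N^+\subset\{\phi>0\}$. Its hypothesis holds because the flats of this arrangement are linear subspaces. It remains to prove
$$P(V,V^+;L_0)\le r\,w(X). \tag{6}$$

**Step 3: cut in half.** From now on we consider only the hyperplanes through $0$. By (a), all their flats contain $X$. If $X=\mathbb C^n$, then $(V,V^+)=(\mathbb C^n,\emptyset)$ and (6) is clear. Otherwise choose a hyperplane $H=\ker z$ containing $X$.

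After multiplying $z$ by a scalar, we may assume:

* **(c)** The real forms $\operatorname{Im}z$ and $\phi$ are linearly independent on every flat $Y\not\subset H$.

Indeed, $\phi|_Y\neq0$ by (b). The forms $\operatorname{Im}(e^{i\theta}z)|_Y$, for $0\le\theta<\pi$, are nonzero and pairwise non-proportional. So each $Y$ excludes at most one $\theta$.

Cut $V$ along $Z=V\cap\{\operatorname{Im}z=0\}$ into
$$W_1=V\cap\{\operatorname{Im}z\ge0\}\quad\text{and}\quad W_2=V\cap\{\operatorname{Im}z\le0\}.$$
The $W_j$ and $W_j^+$ are manifolds with boundary. By the collar theorem they are homotopy equivalent to their interiors, and the Mayer–Vietoris sequence applies to this decomposition of $(V,V^+)$.

Let $D$ be either of the half-spaces $\{\pm\operatorname{Im}z>0\}$. By (c), both $D$ and $D^+$ meet exactly the flats not contained in $H$. Lemma 1 therefore gives $H^*(W_j,W_j^+;L_0)=0$ for $j=1,2$. Mayer–Vietoris then gives
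$$P(V,V^+;L_0)=t\,P(Z,Z^+;L_0).$$

On $Z$ the form $z$ is real and nonzero. Scaling by positive reals deformation retracts $Z$ onto the disjoint union of the two slices $V\cap\{z=\pm1\}$, and it preserves the sign of $\phi$. Apply the induction hypothesis to each slice, with the half-space $\{\phi>0\}$. A flat $Y\not\subset H$ contributes $r\,w(Y)$ to the bound for the slice $z=\pm1$ exactly when $\phi\le0$ on the affine space $Y\cap\{z=\pm1\}$.

If this happens, then $\phi$ is constant on that affine space, so it vanishes on $Y\cap H$. By (b), $Y\cap H=X$. Conversely, if $Y\cap H=X$, then $\phi$ takes opposite constant values on $Y\cap\{z=1\}$ and $Y\cap\{z=-1\}$. These values are nonzero by (c), so $Y$ contributes for exactly one of the two slices. Hence, by (4),
$$P(V,V^+;L_0)\le r\,t\sum_{Y\not\subset H,\ Y\cap H=X}w(Y)=r\,w(X).$$
This proves (6). ∎

## 5. Proof of Theorem B

Put $\rho=\operatorname{rank}(T_H-1)$ and $\Delta(U;L)=r\,P(U)-P(U;L)$. We prove by induction on $n\ge1$ that
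$$\Delta(U;L)\ge\rho\,(1+t)^n .$$

Since $\mathcal A$ is essential, the linear parts of its defining equations span $(\mathbb C^n)^*$. Extending the linear part for $H$ to a basis chosen among them shows that $H$ contains a flat that is a point. Take this point as the origin.

Let $V$ be the complement of the hyperplanes through $0$, and let $C$ be a small ball about $0$. By (2), Proposition 2 and (3),
$$P(U;L)\le P(U\cap C;L)+r\sum_{X\not\ni0}w(X)=P(V;L_0)+r\big(P(U)-P(V)\big).$$
In other words,
$$\Delta(U;L)\ge\Delta(V;L_0). \tag{7}$$
A meridian of $H$ can be chosen inside $C$, so $L_0$ also has monodromy $T_H$ around $H$.

If $n=1$, then $V=\mathbb C^*$. Its two cohomology groups are the kernel and cokernel of $T_H-1$, so $\Delta(V;L_0)=\rho\,(1+t)$.

If $n\ge2$, choose a hyperplane $\ker z\in\mathcal A$ through $0$ that is *different from* $H$, and let $M=V\cap\{z=1\}$. The arrangement in this slice is essential, because $z$ extends to a basis of forms defining hyperplanes through $0$. It contains $H\cap\{z=1\}$, whose meridian is a meridian of $H$. By induction,
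$$\Delta(M;L_0)\ge\rho\,(1+t)^{n-1}.$$

Scalar multiplication identifies $\mathbb C^*\times M$ with $V$, so $P(V)=(1+t)P(M)$. Retract $\mathbb C^*$ onto the unit circle and cut the circle at $1$. By excision, the pair $(V,M)$ has the twisted cohomology of $([0,1],\{0,1\})\times M$. Thus $P(V,M;L_0)=t\,P(M;L_0)$, and (2) gives $P(V;L_0)\le(1+t)P(M;L_0)$. Therefore
$$\Delta(U;L)\ge\Delta(V;L_0)\ge(1+t)\,\Delta(M;L_0)\ge\rho\,(1+t)^n .$$
This proves Theorem B, and with it Theorem A. ∎

## 6. Remarks

1. **Sharpness.** Take the coordinate hyperplanes, so that $U=(\mathbb C^*)^n$. Let $L$ be pulled back from the first factor, with an arbitrary monodromy matrix $T$, and put $\rho=\operatorname{rank}(T-1)$. The Künneth formula gives $P(U;L)=(r-\rho)(1+t)^n$. So for every $n\ge1$ and every $T$, Theorem B is attained in all degrees at once.

2. **By-products.** Proposition 2 with $C=\emptyset$ is inequality (1). The proof of (7) works at any point of any arrangement. So in every degree, the gap $r\,b_i(U)-b_i(U;L)$ is at least the corresponding gap for the complement in a small ball about any point.
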